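\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{A Short Proof of the Capacity Theorems for a Cognitive Network
with Primary-Secondary User Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a primary and a secondary transmitter-receiver pair that share
a packet erasure medium with public feedback. The primary transmitter sends
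only uncoded packets, while the secondary transmitter overhears them and
may code arbitrarily. Papadopoulos, Chatzidiamantis and Georgiadis proved
an outer bound on the capacity region of this network. They showed that it
is tight in two of three parameter regimes and gave an inner bound in the
third. We give short, self-contained proofs of these results. The converse
uses one chain-rule lemma and splits each slot into two parts by means of a
single conditional entropy. It yields five linear inequalities, from which
the known outer bound follows by addition. One algorithm with four queues
achieves every rate pair that satisfies the five inequalities. Hence the
same proof also determines the capacity region in the third regime.
\end{abstract}

\section{Introduction}

In a cooperative cognitive network, an unlicensed (secondary) user relays
packets of the licensed (primary) user, and uses the channel time saved in
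this way for its own traffic. The stable throughput of such relaying was
studied in \cite{SBS}. Further gains are possible when the secondary
transmitter combines overheard packets with its own, and algorithms of this
kind were given in \cite{LRX,PCG18}.

The limits of such algorithms are related to those of the broadcast erasure
channel with feedback. Its two-receiver capacity region was found in
\cite{GT}, with a converse that gives one receiver the output of the other,
as in \cite{OL}. Channels with several inputs were treated in \cite{WH},
channels with memory in \cite{HS}, and linear coding with a relay in
\cite{HW}.

For the four-node cognitive network in which the primary transmitter does
not code, Papadopoulos, Chatzidiamantis and Georgiadis \cite{PCG} proved an
outer bound (their Theorem 2). They showed that it is the capacity region
in two regimes and gave an inner bound in the remaining one (their
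Theorem 4). Their converse takes six lemmas. Its hardest step bounds the
sum of two differently conditioned mutual informations by a scheduling
time, through repeated chain-rule expansions and an inequality proved in
four cases. Their general algorithm has eight steps and more than a dozen
queues, and the details of its analysis are omitted. We know of no other
proof of these results, and of no earlier determination of the capacity in
the third regime.

The contributions of this paper are the following.
\begin{enumerate}
\item We prove the outer bound of \cite{PCG} from one elementary lemma. To
slot $t$ we attach the entropy $h_t\in[0,1]$ of the transmitted packet,
given the secondary message and what the secondary receiver has heard. In
each slot, $h_t$ and $1-h_t$ take the place of the two mutual informations
mentioned above. They add up to one by definition, so the hardest step of
\cite{PCG} disappears.
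\item We give a single algorithm for all regimes, with a complete analysis
that consists of computing the mean drift of four queues.
\item The converse and the algorithm match. This gives the capacity region
in all three regimes, and Theorem 4 of \cite{PCG} follows.
\end{enumerate}

Several ingredients come from earlier work, although everything we use is
proved below. We pool receivers as in \cite{OL,GT,PCG}, and we follow
\cite{PCG} in classifying primary transmissions by the nodes that already
hold the packet. Identity \eqref{eq:chain} is the usual chain-rule
computation for erasure channels (compare \cite[Lemma 8]{PCG}), and its
consequence \eqref{eq:leak} is a form of the entropy leakage lemma of
\cite{VMA}. Complementary slot fractions and randomized choices of coding
operations appear in \cite{HS} for a single transmitter. Sending a sum that
is resolved by a later transmission is the poison-remedy or premixing
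technique of \cite{TRLKM,KW,HW}. The first two steps of our algorithm, and
the idea that the primary transmitter can send the remedy, are from
\cite{PCG}.

Section \ref{sec:model} describes the model and Section \ref{sec:main}
states the results. Section \ref{sec:alg} presents and analyzes the
algorithm, and Section \ref{sec:concl} concludes. The Appendix contains the
converse, which can be read independently of Section \ref{sec:alg}.

\section{Notation, System Model and Channel Codes}\label{sec:model}

\subsection{Notation}

\begin{itemize}
\item For a sequence $Y(t)$ we write $\bY^t=(Y(1),\dots,Y(t))$.
\item Sets of nodes in subscripts are written without braces, so that $34$
stands for $\{3,4\}$.
\item Packets are elements of a finite field $\mathcal F$, and logarithms
have base $|\mathcal F|$.
\end{itemize}

\subsection{System Model}

The model is that of \cite{PCG}. Node 1 (primary) has a message for node 3,
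and node 2 (secondary) has a message for node 4. In slot $t$, one node
$\sigma(t)\in\{1,2\}$ sends a packet $X(t)$.

\textbf{Erasure events.} A packet of node 1 is received by a random subset
of $\{2,3,4\}$, and a packet of node 2 by a random subset of $\{3,4\}$. The
reception patterns are i.i.d.\ over slots and independent of the messages.
Within a slot, receptions may be dependent. Let $\epsilon^i_{\cA}$ be the
probability that all nodes of $\cA$ miss a packet of node $i$, and put
\[
p_{\cA}=1-\epsilon^1_{\cA},\qquad q_{\cB}=1-\epsilon^2_{\cB}.
\]
We assume $p_{23},q_3,q_4>0$, as these are denominators in the bounds of
\cite{PCG}. We also set
\[
a=1-\frac{p_{34}}{p_{234}}
 =\frac{\epsilon^1_{34}-\epsilon^1_{234}}{1-\epsilon^1_{234}},\qquad
b=1-\frac{p_{3}}{p_{23}}
 =\frac{\epsilon^1_{3}-\epsilon^1_{23}}{1-\epsilon^1_{23}}.
\]

\textbf{Feedback and scheduling.} After slot $t$, all nodes learn its
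reception pattern $Z(t)$. The scheduled node $\sigma(t)$ is a function of
$\bZ^{t-1}$. Consequently, $\bZ^n$ is independent of the messages.

\subsection{Channel Codes and Channel Capacity}

A code of length $n$ and rates $R_1,R_2\ge0$ has the following parts.
\begin{itemize}
\item The message $\bW_i$ of node $i$ consists of $k_i=\lceil nR_i\rceil$
packets. All packets are independent and uniform on $\mathcal F$.
\item If $\sigma(t)=1$, then $X(t)$ is a packet of $\bW_1$ whose index is a
function of $\bZ^{t-1}$.
\item If $\sigma(t)=2$, then $X(t)$ is any function of $\bW_2$, $\bZ^{t-1}$
and the packets that node 2 has received.
\item Node $i+2$ estimates $\bW_i$ from $\bZ^n$ and the packets it has
received.
\end{itemize}
A rate pair is achievable if there are codes for it whose probability of a
decoding error tends to zero as $n\to\infty$. The capacity region
$\mathcal C$ is the closure of the set of achievable pairs.

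\section{Main Results}\label{sec:main}

We begin with the outer bound. It is stated in \cite{PCG} under the
assumption $\epsilon^1_3\ge\epsilon^2_3$, that is, $p_3\le q_3$. Our proof
of the bound does not need this assumption.

\begin{thm}[Theorem 2 of \cite{PCG}]\label{thm:outer}
Every achievable pair belongs to the region $\cR$ of pairs $R_1,R_2\ge0$
for which there are $G,S,U\ge0$ with
\begin{align}
\frac{R_1}{p_{23}}+\frac{R_2}{q_4}&\le1-G-S-U,\label{eq:o1}\\
\Big(\frac{b}{q_3}+\frac1{p_{23}}\Big)R_1+\frac{R_2}{q_{34}}
 &\le1-G-S-U+\frac{p_3}{q_3}(G+S),\label{eq:o2}\\
\Big(\frac{a}{q_{34}}+\frac1{p_{23}}\Big)R_1+\frac{R_2}{q_4}
 &\le1-G-S-U+\frac{p_{34}}{q_{34}}G+\frac{p_4}{q_4}(S+U).\label{eq:o3}
\end{align}
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:outer}.
\end{IEEEproof}

The proof keeps two further variables, $M$ and $V$, whose sum is the
fraction of time used by node 2. It shows that every achievable pair lies
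in the region $\cR^*$ of pairs $R_1,R_2\ge0$ for which there are
$G,S,U,M,V\ge0$ with
\begin{align}
R_1/p_{23}+G+S+U+M+V&\le1,\label{eq:c1}\\
bR_1+(q_3/q_{34})R_2&\le p_3(G+S)+q_3(M+V),\label{eq:c2}\\
aR_1&\le p_{34}G+q_{34}M,\label{eq:c3}\\
R_2&\le p_4(S+U)+q_4V,\label{eq:c4}\\
\max\{p_4(S+U),\,p_{34}S\}&\le q_4M.\label{eq:c5}
\end{align}
In this form the bound is tight.

\begin{thm}\label{thm:cap}
If $p_3\le q_3$, then $\mathcal C=\cR^*$.
\end{thm}
\begin{IEEEproof}
The region $\cR^*$ is a polytope, hence closed, so
$\mathcal C\subseteq\cR^*$ by Appendix \ref{app:outer}. The reverse
inclusion is Proposition \ref{prop:ach}.
\end{IEEEproof}

The capacity regions and the inner bound of \cite{PCG} are consequences.

\begin{cor}[Theorem 4 of \cite{PCG}]\label{cor:cases}
Let $p_3\le q_3$ and $\kappa=\max\{p_{34}/q_{34},\,p_4/q_4\}$.
\begin{enumerate}
\item If $\kappa\le1$, then $\mathcal C$ is the region $\cR_1$ given by
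\eqref{eq:o2} and \eqref{eq:o3} with $G=S=U=0$.
\item If $\kappa=p_{34}/q_{34}>1$, then $\mathcal C$ is the region $\cR_2$
given by \eqref{eq:o2} and \eqref{eq:o3} with $S=U=0$ and
$0\le G\le aR_1/p_{34}$.
\item If $\kappa=p_4/q_4>1$, then $\mathcal C$ contains every rate pair for
which some $G,S,U\ge0$ satisfy \eqref{eq:o2}, \eqref{eq:o3} and, with
$d=q_{34}-q_3$,
\begin{align}
dG+q_{34}S&\le\frac{d\,aR_1}{p_{34}}, &
G+\frac{p_4q_{34}}{q_4p_{34}}(S+U)&\le\frac{aR_1}{p_{34}},\label{eq:i1}\\
dU&\le\Big(\frac{q_4p_{34}}{p_4}-d\Big)S, &
S&\le\frac{d\,(q_{34}-q_4)}{p_{34}q_4q_{34}}R_2.\label{eq:i2}
\end{align}
\end{enumerate}
\end{cor}
\begin{IEEEproof}
See Appendix \ref{app:cor}.
\end{IEEEproof}

In the third regime, $\mathcal C$ can differ from both bounds of
\cite{PCG}. Take independent erasures with $p_2=q_3=1$, $p_3=p_4=1/2$,
$q_4=1/4$, and let $R_1=0.588$. Adding \eqref{eq:o2} and \eqref{eq:o3}
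gives $5R_2\le0.383+S/2$. Since $d=0$, the inner bound forces $S=0$, so it
allows only $R_2\le0.0766$. In $\cR^*$ we may assume
$S\le M/3\le R_1/12$, by Proposition \ref{prop:normal} below. Thus
$R_2\le0.0815$, and this value is attained with
$(G,S,U,M,V)=(0,0.049,0.012,0.147,0.204)$. The outer bound $\cR$ allows
$R_2=0.0835$, with $(G,S,U)=(0,0.069,0)$.

\section{Transmission Algorithm}\label{sec:alg}

Throughout this section, $p_3\le q_3$ and $(R_1,R_2)\in\cR^*$. We first
choose convenient parameters.

\begin{prop}\label{prop:normal}
The variables in \eqref{eq:c1}--\eqref{eq:c5} can be chosen so that
\begin{equation}\label{eq:normal}
aR_1=p_{34}G+q_{34}M,\qquad p_4(S+U)\le p_{34}S\le q_4M.
\end{equation}
\end{prop}
\begin{IEEEproof}
Multiply $G,S,U,M$ by a common factor in $[0,1]$ that makes \eqref{eq:c3}
an equality, and add the total amount removed to $V$. This preserves
\eqref{eq:c1} and \eqref{eq:c5}. It preserves \eqref{eq:c2} because
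$p_3\le q_3$, and \eqref{eq:c4} because $p_4(S+U)\le q_4M$. Next increase
$S$, keeping $S+U$ fixed, until $U=0$ or $p_{34}S=q_4M$. All five
inequalities still hold, and in either case $p_4(S+U)\le p_{34}S$.
\end{IEEEproof}

With the convention $0/0=0$, define
\[
\alpha=\frac{M}{M+V},\quad
\beta=\frac{R_2}{q_{34}(M+V)},\quad
\gamma=\frac{p_{34}S}{q_4M},\quad
\delta=\frac{p_4U}{(p_{34}-p_4)S}.
\]
These numbers lie in $[0,1]$ by \eqref{eq:c4} and \eqref{eq:normal}.

\subsection{Description of the Algorithm}

The main idea is as follows. Suppose that node 2 must relay a primary
packet $u$, and also holds a packet $w$ that is useful to both receivers.
It sends $u+w$ in place of $u$. For a receiver that has this sum, $u$ is as
good as $w$. Unlike $w$, however, $u$ can be sent by node 1 without coding.

The algorithm keeps four queues, whose contents are all known to node 2.
Queue $Q_1$ holds primary packets that have reached only node 2, and $Q_2$
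holds the unused secondary packets. For $j=3,4$, queue $L_j$ holds packets,
possibly coded, that are still owed to node $j$. An entry placed in $L_3$
and $L_4$ together is called \emph{shared} for as long as it stays in both.
Initially $Q_2$ contains $\bW_2$ and the other queues are empty.

A request to an empty queue returns the zero packet, and the step proceeds
as usual. All nodes know when this happens. If node 1 is asked to send such
a packet, it sends the first packet of $\bW_1$, and the receivers treat it
as zero. Random choices are made with independent coins known to all nodes;
the coins are removed in Proposition \ref{prop:ach}.

\subsubsection*{Detailed description}\mbox{}

\begin{enumerate}
\item Node 1 repeats each primary packet until node 2 or node 3 receives
it. A packet that node 3 has missed goes to $L_3$ if node 4 received it in
any of these slots, and to $Q_1$ otherwise.

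\item Node 1 takes $\lfloor np_{34}G\rfloor$ packets from $Q_1$ and repeats
each until node 3 or node 4 receives it. Those missed by node 3 go to
$L_3$.

\item The following round is performed $\lfloor nq_{34}(M+V)\rfloor$ times.
\begin{enumerate}
\item With probability $\beta$, take a \emph{new} packet $w$ from $Q_2$.
Otherwise form an \emph{old} packet $w$ as follows. If there is a shared
entry, take it from both $L_3$ and $L_4$ and call it $w$. If there is none,
take one entry from each of $L_3,L_4$ and let $w$ be their sum.

\item With probability $\alpha$, take a packet $u$ from $Q_1$ and set
$x=u+w$. Otherwise set $x=w$. Node 2 repeats $x$ until node 3 or node 4
receives it. Entries are then added as in the table, the starred ones only
if $w$ is old.
\[
\begin{array}{c|c|c|c}
 &\text{only 3 receives}&\text{only 4 receives}&\text{both receive}\\\hline
x=w& x\to L_4& x\to L_3\ (*)&\text{none}\\
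x=u+w& w\to L_3,L_4& u\to L_3,L_4;\ \ x\to L_3\ (*)& u\to L_3,L_4
\end{array}
\]

\item If $u$ has just been added to $L_3$ and $L_4$, then with probability
$\gamma$ node 1 repeats $u$ until node 3 or node 4 receives it. If only
node 3 does, then with probability $\delta$ node 1 continues until node 4
receives it. When node $j\in\{3,4\}$ receives $u$, this entry is deleted
from $L_j$.
\end{enumerate}

\item For $j=3,4$, node 2 repeats each packet left in $Q_{j-2}$ or $L_j$
until node $j$ receives it.
\end{enumerate}

\subsection{Performance Analysis of the Algorithm}

In this subsection, $o(n)$ denotes a term whose ratio to $n$ tends to zero
in probability.

\begin{prop}\label{prop:perf}
The algorithm delivers both messages and uses at most $n+o(n)$ slots.
\end{prop}
\begin{IEEEproof}
\emph{Decoding.} After Step 2 the following two properties hold.
\begin{itemize}
\item Each node $j\in\{3,4\}$ could decode its message if it were given the
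contents of $Q_{j-2}$ and $L_j$.
\item Every unshared entry of $L_3$ is known to node 4, and every unshared
entry of $L_4$ to node 3.
\end{itemize}
A round preserves the second property. Indeed, an entry added to only one
queue is $x$, which the other receiver has just received, and a deletion in
Step 3c follows a reception of $u$.

By the second property, an old $w$ gives each receiver the entry that was
taken from its queue. The first property is therefore preserved if, from
what they received and their new entries, node 4 can compute $w$, and node
3 can compute $u$ (if used) and $w$ (if old). This is clear when $x=w$.
When $x=u+w$, any two of $u,w,x$ determine the third. In the first column
of the table, node 3 has $x,w$ and node 4 has $w$. In the second, node 4
has $x,u$, while node 3 has $u$, and also $x$ if $w$ is old. In the third,
both have $x,u$. Hence both messages can be decoded after Step 4.

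\emph{Duration.} We use the law of large numbers, and state all counts
divided by $n$ and up to vanishing terms.

Step 1 takes $R_1/p_{23}$ slots. Node 3 misses a given packet with
probability $b$. The packet enters $Q_1$ exactly when the first of its
transmissions that is received at all is received by node 2 alone, which
has probability $a$. Step 2 takes at most $G$ slots and delivers $p_3G$
packets to node 3. With \eqref{eq:normal}, this gives the middle column of
the table below.

In Step 3 there are $q_{34}(M+V)$ rounds, and node 2 uses $M+V$ slots.
Step 3a requests an entry from each of $L_3,L_4$ with probability
$1-\beta$. Step 3b adds one entry to $L_3$ if $u$ is used, and one if $w$
is old and node 3 misses $x$. It adds one entry to $L_4$, except when $u$
is not used and node 4 receives $x$. The mean number of additions minus
requests per round is thus
\[
\alpha-(1-\beta)\frac{q_3}{q_{34}}\ \text{ for }L_3,\qquad
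\beta-(1-\alpha)\frac{q_4}{q_{34}}\ \text{ for }L_4.
\]
A packet $u$ is added to both queues in $q_4M$ rounds, so Step 3c sends
$\gamma q_4M=p_{34}S$ packets. This takes at most $S$ slots, and deletes
$p_3S$ entries of $L_3$ and $p_4S$ entries of $L_4$. Node 1 continues with
$\delta(p_{34}-p_4)S=p_4U$ of these packets, which takes at most $U$ slots
and deletes them from $L_4$. We obtain:
\[
\begin{array}{c|c|c}
\text{queue}&\text{length after Step 2}&\text{total drift in Step 3}\\\hline
Q_1&q_{34}M&-q_{34}M\\
Q_2&R_2&-R_2\\
L_3&bR_1-p_3G-q_{34}M&\ q_{34}M-q_3(M+V)+(q_3/q_{34})R_2-p_3S\\
L_4&0&R_2-q_4V-p_4(S+U)
\end{array}
\]
Each row has a nonpositive sum, the last two by \eqref{eq:c2} and
\eqref{eq:c4}.

It remains to account for requests to empty queues. Fix a queue, and let
$\ell_r$ be its length after round $r$, for $0\le r\le m$, where $m$ is the
number of rounds. Let $i_r\le2$ count the entries added in round $r$ and
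not deleted in Step 3c, and let $\xi_r$ be $i_r$ minus the number of
requests in that round. By the zero-packet convention the $\xi_r$ are
i.i.d., and $\ell_r=\max\{\ell_{r-1}+\xi_r,\,i_r\}$. With
$\Sigma_r=\xi_1+\dots+\xi_r$, induction gives
\[
\ell_m\le\max\Big\{\ell_0+\Sigma_m,\ 
2+\max_{0\le r\le m}(\Sigma_m-\Sigma_r)\Big\}.
\]
The strong law gives $\max_{r\le m}|\Sigma_r-rE[\xi_1]|=o(n)$. Both the row
sum and the drift are nonpositive, so $\ell_m=o(n)$. Hence Step 4 takes
$o(n)$ slots, and by \eqref{eq:c1} the total is at most $n+o(n)$.
\end{IEEEproof}

\begin{prop}\label{prop:ach}
If $p_3\le q_3$, then $\cR^*\subseteq\mathcal C$.
\end{prop}
\begin{IEEEproof}
Fix $0<\theta<1$ and run the algorithm with $\theta n$ in place of $n$.
Stop after $n$ slots, letting node 2 fill any unused ones. By Proposition
\ref{prop:perf}, the error probability tends to zero. For each $n$, some
fixed outcome of the coins does at least as well as the average, and it
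defines a code in the sense of Section \ref{sec:model}. Thus
$(\theta R_1,\theta R_2)$ is achievable, and we let $\theta\to1$.
\end{IEEEproof}

\section{Conclusion \& Further Work}\label{sec:concl}

Splitting each slot by one conditional entropy gives a short proof of the
outer bound of \cite{PCG}, in a sharper form that is achievable whenever
$\epsilon^1_3\ge\epsilon^2_3$. The converse counts the distinct primary
packets held by each set of nodes, and so it relies on node 1 not coding.
It would be of interest to find the capacity without this restriction, and
for more than one secondary pair.

\appendices

\section{Proof of Theorem \ref{thm:outer}}\label{app:outer}

\subsection{Preliminary Results}

Fix a code of length $n$. For $\cA\subseteq\{2,3,4\}$ and
$\cB\subseteq\{3,4\}$, consider a listener who hears a packet of node 1
when some node of $\cA$ receives it, and a packet of node 2 when some node
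of $\cB$ receives it. Let $Y_{\cA,\cB}(t)$ be $X(t)$ if the listener hears
slot $t$, and an erasure symbol otherwise. Thus node $j\in\{3,4\}$ observes
$\bY^n_{j,j}$. For $\bD\in\{\bW_1,\bW_2\}$, put
\[
\sH_{\cA,\cB}(\bD)=\tfrac1nH(\bY^n_{\cA,\cB}\mid\bD,\bZ^n).
\]
We also allow a constant $\bD$, and then write $\sH_{\cA,\cB}$. By $H_t$ we
denote entropy conditioned on the realized value of $\bZ^{t-1}$; it is a
function of $\bZ^{t-1}$.

Let $\cT$ be the set of slots of node 2. Let $\cN_{\cA}$ be the set of
slots in which node 1 sends a packet that is \emph{new to} $\cA$, meaning
that no node of $\cA$ has yet received the packet with that index from
node 1. Note that $\cN_{\cA\cup\cA'}=\cN_{\cA}\cap\cN_{\cA'}$, and that
$\bZ^{t-1}$ determines which of these sets contain $t$. For a random set of
slots $\mathcal I$, write
\[
\av{f}{\mathcal I}=\frac1nE\Big[\sum_{t\in\mathcal I}f_t\Big],\qquad
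\tau_{\cA}=\av{1}{\cN_{\cA}}.
\]

\begin{lem}\label{lem:chain}
With $\eta_t=H_t(X(t)\mid\bY^{t-1}_{\cA,\cB},\bD)\in[0,1]$, we have
\begin{equation}\label{eq:chain}
\sH_{\cA,\cB}(\bD)=p_{\cA}\av{\eta}{\cN_{\cA}}+q_{\cB}\av{\eta}{\cT}.
\end{equation}
Moreover,
\begin{equation}\label{eq:count}
p_{\cA}\tau_{\cA}\le\sH_{\cA,\cB}(\bW_2)\le k_1/n.
\end{equation}
\end{lem}
\begin{IEEEproof}
Fix the value of $\bZ^n$. The messages remain independent and uniform, and
$X(t)$ and $\bY^{t-1}_{\cA,\cB}$ are functions of the messages that are
specified by $\bZ^{t-1}$ alone. By the chain rule, the entropy of
$\bY^n_{\cA,\cB}$ given $\bD$ is the sum of $\eta_t$ over the slots that
the listener hears. Now average over $\bZ^n$. Given $\bZ^{t-1}$, which
fixes $\eta_t$ and $\sigma(t)$, slot $t$ is heard with probability
$p_{\cA}$ if $\sigma(t)=1$, and $q_{\cB}$ if $\sigma(t)=2$. In a slot of
node 1 outside $\cN_{\cA}$, the listener already has the packet, so
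$\eta_t=0$. This proves \eqref{eq:chain}.

By the same averaging, $np_{\cA}\tau_{\cA}$ is the expected number of
distinct packets of $\bW_1$ that the listener hears from node 1. Given
$\bZ^n$ and $\bW_2$, the sequence $\bY^n_{\cA,\cB}$ contains these packets
and is a function of $\bW_1$. This proves \eqref{eq:count}.
\end{IEEEproof}

\subsection{Capacity Outer Bound}

Let $(R_1,R_2)$ be achieved by a sequence of codes, and write $\lesssim$
for an inequality that holds up to a term vanishing as $n\to\infty$. If
$i\in\{1,2\}$ and $i+2\in\cA\cap\cB$, the listener can decode $\bW_i$. By
Fano's inequality, both $I(\bW_i;\bY^n_{\cA,\cB}\mid\bZ^n)$ and
$I(\bW_i;\bY^n_{\cA,\cB}\mid\bW_{3-i},\bZ^n)$ are then at least
$nR_i-o(n)$. Hence
\begin{equation}\label{eq:fano}
R_i\lesssim\sH_{\cA,\cB}-\sH_{\cA,\cB}(\bW_i),\qquad
R_i\lesssim\sH_{\cA,\cB}(\bW_{3-i}).
\end{equation}

Define
\[
h_t=H_t(X(t)\mid\bY^{t-1}_{4,4},\bW_2)\in[0,1]
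\]
and
\begin{gather*}
S=\av{1-h}{\cN_{34}},\qquad U=\av{1-h}{\cN_4\setminus\cN_3},\qquad
G=\tau_3-\tau_{23}-S,\\
M=\av{h}{\cT},\qquad V=\av{1-h}{\cT}.
\end{gather*}
If $t\in\cN_{234}$, neither node 2 nor node 4 has received the packet being
sent. Given the feedback, $\bY^{t-1}_{4,4}$ is then a function of $\bW_2$
and the other primary packets, so $h_t=1$. Since also
$\cN_{34}\setminus\cN_2\subseteq\cN_3\setminus\cN_2$, we get
\begin{equation}\label{eq:GS}
S\le\tau_{34}-\tau_{234}\le\tau_3-\tau_{23}=G+S.
\end{equation}
In particular $G\ge0$, and all five variables lie in $[0,1]$. By
\eqref{eq:chain}, and because conditioning reduces entropy,
\begin{align}
\sH_{4,4}(\bW_2)&=p_4(\tau_4-S-U)+q_4M,\label{eq:e1}\\
\sH_{34,\cB}(\bW_2)&\le p_{34}(\tau_{34}-S)+q_{\cB}M
\qquad\text{if }4\in\cB.\label{eq:e2}
\end{align}
We now read off the five inequalities.

\emph{Inequality \eqref{eq:c1}.} Given the feedback, $\bW_2$ and
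$\bY^{t-1}_{23,3}$ determine what node 2 sends. So \eqref{eq:fano} and
\eqref{eq:chain} give $R_1\lesssim\sH_{23,3}(\bW_2)\le p_{23}\tau_{23}$.
The sets $\cN_3$, $\cN_4\setminus\cN_3$ and $\cT$ are disjoint, and
therefore
\[
R_1/p_{23}+G+S+U+M+V\lesssim\tau_3+U+M+V\le1.
\]

\emph{Inequality \eqref{eq:c2}.} For $\bD=\bW_1$, only the slots of node 2
contribute to \eqref{eq:chain}. Since conditioning reduces entropy,
\begin{equation}\label{eq:leak}
\sH_{34,34}(\bW_1)/q_{34}\le\sH_{3,3}(\bW_1)/q_3.
\end{equation}
By \eqref{eq:fano}, $R_1\lesssim\sH_{3,3}-\sH_{3,3}(\bW_1)$ and
$R_2\lesssim\sH_{34,34}(\bW_1)$. Hence
\[
R_1+(q_3/q_{34})R_2\lesssim\sH_{3,3}\le p_3(\tau_{23}+G+S)+q_3(M+V).
\]
Now use $\tau_{23}\lesssim R_1/p_{23}$, from \eqref{eq:count}.

\emph{Inequality \eqref{eq:c3}.} By \eqref{eq:fano}, \eqref{eq:e2} and
\eqref{eq:GS},
\[
R_1\lesssim\sH_{34,34}(\bW_2)\le p_{34}(\tau_{234}+G)+q_{34}M.
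\]
Now use $\tau_{234}\lesssim R_1/p_{234}$, from \eqref{eq:count}.

\emph{Inequality \eqref{eq:c4}.} By \eqref{eq:chain},
$\sH_{4,4}\le p_4\tau_4+q_4(M+V)$. Subtract \eqref{eq:e1} and apply
\eqref{eq:fano}.

\emph{Inequality \eqref{eq:c5}.} By \eqref{eq:count}, the left side of
\eqref{eq:e1} is at least $p_4\tau_4$, so $p_4(S+U)\le q_4M$. In the same
way, \eqref{eq:e2} with $\cB=\{4\}$ gives $p_{34}S\le q_4M$.

Passing to a subsequence of $n$ along which the five variables converge, we
obtain $(R_1,R_2)\in\cR^*$.

Finally, $\cR^*\subseteq\cR$. Inequalities \eqref{eq:c4} and \eqref{eq:c5}
give $R_2/q_4\le M+V$. Take this inequality, inequality \eqref{eq:c2}
divided by $q_3$, and the sum of \eqref{eq:c3} divided by $q_{34}$ and
\eqref{eq:c4} divided by $q_4$. Bounding $M+V$ by \eqref{eq:c1} in each of
them gives \eqref{eq:o1}, \eqref{eq:o2} and \eqref{eq:o3}, respectively.
This proves Theorem \ref{thm:outer}.\hfill$\blacksquare$

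\section{Proof of Corollary \ref{cor:cases}}\label{app:cor}

Suppose that $G,S,U\ge0$ satisfy \eqref{eq:o2} and \eqref{eq:o3}. Define
$M$ and $V$ by requiring equality in \eqref{eq:c3} and \eqref{eq:c1}. Then
\eqref{eq:o2} and \eqref{eq:o3} become \eqref{eq:c2} and \eqref{eq:c4}. By
Theorem \ref{thm:cap}, the rate pair is in $\mathcal C$ as soon as
\eqref{eq:c5} holds (which forces $M\ge0$) and $V\ge0$. If $S=U=0$ and
$p_{34}G\le aR_1$, the first condition is immediate and the second follows
from \eqref{eq:c4}. This gives $\cR_1\subseteq\mathcal C$ in part 1 and
$\cR_2\subseteq\mathcal C$ in part 2. As $\mathcal C=\cR^*\subseteq\cR$,
only the following points remain.

\begin{enumerate}
\item If $\kappa\le1$, the right sides of \eqref{eq:o2} and \eqref{eq:o3}
are at most $1$, so $\cR\subseteq\cR_1$.

\item Given a solution of \eqref{eq:o1}--\eqref{eq:o3}, replace $(G,S,U)$
by $(G',0,0)$, where $G'=\min\{G+S+U,\,aR_1/p_{34}\}$. This preserves
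\eqref{eq:o2}, because $p_3\le q_3$. If $G'=G+S+U$, it preserves
\eqref{eq:o3}, because $p_{34}/q_{34}\ge p_4/q_4$. Otherwise the new
\eqref{eq:o3} reads $R_1/p_{23}+R_2/q_4\le1-G'$, which follows from
\eqref{eq:o1}. Hence $\cR\subseteq\cR_2$.

\item The inequalities \eqref{eq:i1} say that $p_{34}S\le dM$ and
$p_4(S+U)\le q_4M$. Since $d\le q_4$, they imply \eqref{eq:c5}. If $d>0$,
then \eqref{eq:i2} gives $p_4(S+U)\le q_4p_{34}S/d\le R_2$, and $V\ge0$
follows from \eqref{eq:c4}. If $d=0$, then $S=0$ by \eqref{eq:i2}. We have
$a\le b$, because $p_{234}-p_{34}\le p_{23}-p_3$ and $p_{234}\ge p_{23}$.
So \eqref{eq:c2} gives
\[
q_3(M+V)\ge bR_1-p_3G\ge aR_1-p_{34}G=q_{34}M=q_3M,
\]
and again $V\ge0$.\hfill$\blacksquare$
\end{enumerate}

\end{document}
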